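# A fixed step-size distributed algorithm for generalized Nash equilibria of monotone games over time-varying directed networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the distributed computation of a variational generalized Nash equilibrium (GNE) in games with shared affine constraints. Yi and Pavel (2017) proved convergence with fixed step-sizes when the pseudo-gradient is strongly monotone, the graph is fixed and undirected, and each player observes the decisions that enter its objective function. We remove these three hypotheses simultaneously. Our algorithm combines a reflected gradient step with second-order average tracking, and uses one gradient evaluation and one communication round per iteration. Under an explicit bound on its fixed step-sizes, it converges for merely monotone Lipschitz games, with partial-decision information, over unbalanced time-varying digraphs. The residual of the last iterate is $o(1/\sqrt k)$, and convergence is linear under a local error bound. An anchored variant attains the rate $O(1/k)$. For doubly stochastic weights, it yields gradient and communication complexities that match a lower bound up to absolute constants.

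## 1. Introduction

In power grids, communication networks and markets, self-interested agents often draw on the same limited resources. Both their objective functions and their feasible sets are then coupled, and the natural solution concept is the generalized Nash equilibrium (GNE). A *variational* GNE is one at which all agents pay the same price for the shared resources (Facchinei et al., 2007). In a large network, it should be computed from local data and messages between neighbours.

Yi and Pavel (2017, Theorem 5.7) showed that a forward-backward splitting algorithm achieves this with fixed step-sizes. Their theorem has three structural hypotheses:

- **(H1)** The pseudo-gradient is strongly monotone.
- **(H2)** The communication graph is fixed and undirected.
- **(H3)** Each player observes every decision on which its objective function depends.

Their iteration cannot do without (H1): it diverges for all step-sizes on the unconstrained game with pseudo-gradient $(x_2,-x_1)$.

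Later works relax these hypotheses in part. Yi and Pavel (2019) and Franci et al. (2020) remove (H1) but keep (H2) and (H3). Pavel (2020) and Bianchi et al. (2022) remove (H3), which is called the *partial-decision information* setting, but keep (H1) and (H2). The recent works of Li et al. (2026) and Tatarenko et al. (2026) allow nonlinear constraints and still assume (H1). On time-varying graphs, Belgioioso et al. (2021) use cocoercivity and vanishing relaxation steps. Bianchi et al. (2023) point out the lack of fixed-step GNE methods for switching networks. They give one for strongly monotone games with full row rank equality constraints, no local constraints and doubly stochastic weights.

Removing (H1) and (H3) together is harder, because the pseudo-gradient loses monotonicity when each block is evaluated at a different estimate. For games without coupling constraints, Lei et al. (2020) use vanishing steps and regularization, and Gadjov and Pavel (2021) assume an inverse Lipschitz property in continuous time. Tatarenko and Nedić (2025) obtain a convergence rate for such games by operator extrapolation. Bianchi and Grammatico (2022) state fixed-step convergence in the merely monotone regime as an open problem. Decentralized methods for monotone inclusions, such as the accelerated ones of Nguyen-Trung et al. (2026), do not apply here, since they need each agent's own operator to be monotone.

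Estimation errors could be avoided by relaying every decision to every player between consecutive updates, at the cost of player identifiers, messages that grow with the network, and many rounds per update. We consider instead single-loop schemes based on local averaging. Our contributions are the following.

(i) We remove (H1), (H2) and (H3) together, with fixed and uncoordinated step-sizes (Theorem 5.4). No compactness, rank condition or regularization is needed. This answers the question of Bianchi and Grammatico (2022), even with coupling constraints and switching digraphs.

(ii) With the same step-sizes, convergence is linear under a local error bound. This covers polyhedral local sets with a piecewise affine or strongly monotone pseudo-gradient (Theorem 5.5).

(iii) An anchored variant has last-iterate residual $O(1/k)$ with an explicit constant (Theorem 6.2). For doubly stochastic weights, it gives optimal gradient and communication complexities (Corollary 6.3 and Proposition 6.4).

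The algorithms are built from known components: the variable augmentation of Yi and Pavel (2017), the reflected gradient step of Malitsky (2015), higher-order average tracking (Zhu and Martínez, 2010), push-sum (Kempe et al., 2003; Nedić and Olshevsky, 2015), and anchoring (Halpern, 1967; Yoon and Ryu, 2021). Cai and Zheng (2023) proved last-iterate rates for the centralized reflected method and its anchored version, using potentials akin to that of Lemma 5.1. The new point is that all network errors can be bounded by *second* differences of the iterates, and that in finite dimension such errors are automatically summable (Lemma 5.3).

Section 2 collects preliminaries, and Section 3 presents the game and the algorithm. Section 4 rewrites the algorithm as an inexact proximal point iteration, which Section 5 analyzes. Section 6 treats anchoring and the lower bound, Section 7 discusses the network Cournot game, and Section 8 concludes.

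## 2. Notations and preliminary background

We write $\|\cdot\|$ for the Euclidean norm and its induced matrix norm, and $\mathrm{col}(\cdot)$ for a stacked vector. $P_\Omega$ and $N_\Omega$ are the projection onto and the normal cone of a closed convex set $\Omega$. Let $J=\frac1N\mathbf 1\mathbf 1^T$. An $N\times N$ matrix acts blockwise on a stack of $N$ vectors of equal length.

### 2.1. Monotone operators

A set-valued operator $\mathfrak T$ is monotone if $\langle u-u',x-x'\rangle\ge0$ whenever $u\in\mathfrak Tx$ and $u'\in\mathfrak Tx'$. Its set of zeros is $\mathrm{zer}\,\mathfrak T$. We use two known results.

**Lemma 2.1** (Rockafellar, 1970). *If $\mathfrak A$ is single-valued, continuous and monotone on a nonempty closed convex set $\Omega$, then $\mathfrak A+N_\Omega$ is maximally monotone. In particular, its graph is closed and its zero set is closed and convex.*

**Lemma 2.2** (Robinson, 1981). *Suppose the graph of $\mathfrak T$ is a finite union of polyhedra and $\mathrm{zer}\,\mathfrak T\ne\emptyset$. Then there are $K,\epsilon>0$ such that $\mathrm{dist}(x,\mathrm{zer}\,\mathfrak T)\le K\|u\|$ whenever $u\in\mathfrak Tx$ and $\|u\|\le\epsilon$.*

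### 2.2. Graph theory

Let $\mathcal G_k$, $k\ge0$, be digraphs on $\{1,\dots,N\}$. Let $W_k=[w_{ij,k}]$ be nonnegative, with $w_{ij,k}>0$ exactly when $i=j$ or $j$ sends to $i$ in $\mathcal G_k$. We call $\{W_k\}$ *admissible* if:

- $\mathbf 1^TW_k=\mathbf 1^T$ for all $k$;
- all positive entries are at least some $\underline w\in(0,1)$;
- for some $B$, the union of any $B$ consecutive graphs is strongly connected.

For instance, each node may divide unit weight equally among itself and its out-neighbours. With empty products equal to $I$, define
$$\phi_k=W_{k-1}\cdots W_0\mathbf 1,\qquad M_{k,l}=\mathrm{diag}(\phi_k)^{-1}W_{k-1}\cdots W_l .$$
The following push-sum estimate is standard.

**Lemma 2.3.** *If $\{W_k\}$ is admissible, there are $c\ge1$ and $\rho\in(0,1)$, depending only on $N,B,\underline w$, such that*
$$\|M_{k,l}-J\|\le c\rho^{k-l+1},\qquad 0\le l\le k.\tag{1}$$

**Proof.** Let $\gamma=\underline w^{NB}$. The set of nodes reached from a given node never shrinks, and it grows every $B$ steps until it contains all nodes. So a product of $NB$ consecutive matrices has all entries at least $\gamma$. Such a product contracts the $\ell_1$ norm of zero-sum vectors by the factor $1-\gamma$, and each $W_k$ is nonexpansive in $\ell_1$. Also $\phi_k\ge\gamma\mathbf 1$ for all $k$, where for $k<NB$ we use the diagonal entries. Now
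$$(M_{k,l}-J)y=M_{k,l}\big(y-\phi_l\mathbf 1^Ty/N\big),$$
and the vector in parentheses has zero sum and $\ell_1$ norm at most $2\sqrt N\|y\|$. Hence (1) holds with $\rho=(1-\gamma)^{1/(NB)}$ and $c=2\sqrt N/(\gamma(1-\gamma))$. $\square$

Below, $(c,\rho)$ is any pair with $c\ge1$ and $\rho\in(0,1)$ that satisfies (1). If the $W_k$ are doubly stochastic with $\|W_k-J\|\le\rho$, one can take $c=1/\rho$.

## 3. Problem formulation and distributed algorithm

### 3.1. Game formulation

Player $i\in\{1,\dots,N\}$ chooses $x_i\in\Omega_i\subset\mathbf R^{n_i}$. Let $x=\mathrm{col}(x_1,\dots,x_N)\in\mathbf R^n$, $\Omega=\prod_i\Omega_i$, $A=[A_1,\dots,A_N]\in\mathbf R^{m\times n}$ and $b=\sum_ib_i$. Given the other decisions $x_{-i}$, player $i$ solves
$$\min_{x_i\in\Omega_i}f_i(x_i,x_{-i})\quad\text{s.t.}\quad Ax\ge b.\tag{2}$$
The pseudo-gradient is $F(x)=\mathrm{col}(\nabla_{x_1}f_1(x),\dots,\nabla_{x_N}f_N(x))$. A variational GNE is a solution of the variational inequality $VI(F,X)$, where $X=\{x\in\Omega: Ax\ge b\}$. Its KKT conditions are
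$$0\in F(x^*)-A^T\lambda^*+N_\Omega(x^*),\qquad 0\in Ax^*-b+N_{\mathbf R^m_+}(\lambda^*).\tag{3}$$

**Assumption 1.** Each $\Omega_i$ is closed and convex, each $f_i$ is differentiable and convex in $x_i$, and (3) has a solution.

Every solution of (3) gives a variational GNE, which is a GNE of (2) (Facchinei et al., 2007). Under Slater's condition, the solvability of (3) is equivalent to the existence of a variational GNE.

We treat several information structures at once. Player $i$ observes the players in a possibly empty set $\mathcal N_i^f$. All other dependence passes through a linear aggregate that no player observes:
$$\nabla_{x_i}f_i(x)=G_i(x,\sigma(x))\quad(x\in\Omega),\qquad \sigma(x)=\frac1N\sum_jC_jx_j\in\mathbf R^q.\tag{4}$$
Here $G_i(x,\sigma_i)$ depends on its first argument only through $x_i$ and $\{x_j\}_{j\in\mathcal N_i^f}$, and we normalize $\|C_j\|\le1$. Player $i$ knows $G_i,\Omega_i,A_i,b_i$ and $C_i$. For $\bar\sigma=\mathrm{col}(\sigma_1,\dots,\sigma_N)$, let $G(x,\bar\sigma)$ be the stack of the $G_i(x,\sigma_i)$.

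**Assumption 2.** $F$ is monotone on $\Omega$, and on $\Omega\times\mathbf R^{qN}$,
$$\|G(x,\bar\sigma)-G(x',\bar\sigma')\|\le\theta\big(\|x-x'\|+\|\bar\sigma-\bar\sigma'\|\big).$$

**Assumption 3.** The players communicate with admissible weights $\{W_k\}$.

**Remark 3.1.** No monotonicity is required of $G$. The model contains three standard cases.

(a) For $q=0$, it is the interference graph model of Yi and Pavel (2017). Their assumptions imply ours, with $W_k=I-L/(1+d^*)$, where $L$ is their Laplacian and $d^*$ is the maximal degree.

(b) For $\mathcal N_i^f=\emptyset$, it is an aggregative game with partial-decision information.

(c) *Every* game whose pseudo-gradient is $\theta_0$-Lipschitz on $\mathbf R^n$ has the form (4) with $\mathcal N_i^f=\emptyset$ and $\theta=N\theta_0$. Take $\sigma(x)=x/N$ and $G_i(x,\sigma_i)=\nabla_{x_i}f_i(x_i,(N\sigma_i)_{-i})$.

### 3.2. Distributed algorithm

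Player $i$ keeps $\varpi_i=\mathrm{col}(x_i,z_i,\lambda_i)\in\bar\Omega_i:=\Omega_i\times\mathbf R^m\times\mathbf R_+^m$, where $\lambda_i$ is a local multiplier and $z_i$ is an auxiliary variable. It needs the network average of the signals
$$s_{i,k}=\mathrm{col}(C_ix_{i,k},z_{i,k},\lambda_{i,k}).$$
It tracks this average with a variable $p_i$, and the increment of the average with a variable $y_i$.

**Algorithm 3.2.** Choose $\varpi_{i,-1}=\varpi_{i,0}\in\bar\Omega_i$, and set $p_{i,0}=s_{i,0}$, $y_{i,0}=0$, $\phi_{i,0}=1$. For $k\ge0$, player $i$ performs three phases.

*Prediction phase*
$$\begin{aligned}
&\tilde x_{i,k}=P_{\Omega_i}(2x_{i,k}-x_{i,k-1}),\quad \tilde z_{i,k}=2z_{i,k}-z_{i,k-1},\quad\tilde\lambda_{i,k}=2\lambda_{i,k}-\lambda_{i,k-1},\\
&\hat s_{i,k}=\mathrm{col}(\hat\sigma_{i,k},\hat z_{i,k},\hat\lambda_{i,k})=(p_{i,k}+y_{i,k})/\phi_{i,k}.
\end{aligned}$$

*Update phase*
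$$\begin{aligned}
x_{i,k+1}&=P_{\Omega_i}\big[x_{i,k}-\tau_i\big(G_i(\tilde x_k,\hat\sigma_{i,k})-A_i^T\tilde\lambda_{i,k}\big)\big],\\
z_{i,k+1}&=z_{i,k}+\tau_i(\tilde\lambda_{i,k}-\hat\lambda_{i,k}),\\
\lambda_{i,k+1}&=P_{\mathbf R_+^m}\big[\lambda_{i,k}-\tau_i(A_i\tilde x_{i,k}-b_i+\tilde z_{i,k}-\hat z_{i,k})\big].
\end{aligned}$$

*Tracking phase*
$$\begin{aligned}
\phi_{i,k+1}&=\textstyle\sum_jw_{ij,k}\phi_{j,k},\\
y_{i,k+1}&=\textstyle\sum_jw_{ij,k}y_{j,k}+s_{i,k+1}-2s_{i,k}+s_{i,k-1},\\
p_{i,k+1}&=\textstyle\sum_jw_{ij,k}p_{j,k}+y_{i,k+1}.
\end{aligned}$$

Each iteration uses one exchange of $2(q+2m)+1$ numbers over $\mathcal G_k$. If $\mathcal N_i^f\neq\emptyset$, player $i$ also observes $\tilde x_{j,k}$ for $j\in\mathcal N_i^f$. Each player chooses any fixed step-size with
$$0<\tau_i\le\frac{(1-\rho)^2}{32\,c\,\ell},\qquad \ell:=\theta+\max_j\|A_j\|+1.\tag{5}$$

## 4. Algorithm development

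In this section we identify the operator whose zeros the algorithm seeks, and we bound the error caused by the network.

Let $\varpi=\mathrm{col}(\varpi_1,\dots,\varpi_N)\in\bar\Omega:=\prod_i\bar\Omega_i\subset\mathbf R^d$, where $d=n+2mN$. Other local variables are stacked in the same way, and $s(\varpi)$ is the stack of the signals. Define $\hat{\mathfrak A}$ blockwise by
$$\hat{\mathfrak A}_i(\varpi,\hat s)=\mathrm{col}\big(G_i(x,\hat\sigma_i)-A_i^T\lambda_i,\ \ \hat\lambda_i-\lambda_i,\ \ A_ix_i-b_i+z_i-\hat z_i\big).\tag{6}$$
By Assumption 2,
$$\|\hat{\mathfrak A}(\varpi,\hat s)-\hat{\mathfrak A}(\varpi',\hat s')\|\le\ell\big(\|\varpi-\varpi'\|+\|\hat s-\hat s'\|\big).\tag{7}$$
Inserting the exact averages, set
$$\mathfrak A(\varpi)=\hat{\mathfrak A}(\varpi,Js(\varpi)),\qquad\mathfrak B=N_{\bar\Omega},\qquad Z=\mathrm{zer}(\mathfrak A+\mathfrak B).$$
This is the augmentation of Yi and Pavel (2017) for the Laplacian $I-J$, without its proportional term. It does not depend on the actual network.

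**Lemma 4.1.** *Under Assumptions 1 and 2, $\mathfrak A+\mathfrak B$ is maximally monotone and $Z\neq\emptyset$. At every point of $Z$, all $\lambda_i$ equal a common $\lambda^*$, and $(x,\lambda^*)$ solves (3).*

**Proof.** The linear terms of $\mathfrak A$ outside $F$ are skew-symmetric, so
$$\langle\mathfrak A\varpi-\mathfrak A\varpi',\varpi-\varpi'\rangle=\langle F(x)-F(x'),x-x'\rangle\ge0,\tag{8}$$
and Lemma 2.1 applies. At a zero, the second components in (6) force all $\lambda_i$ to agree. The first components then give the first inclusion in (3), and the sum of the third components gives the second.

Conversely, let $(x^*,\lambda^*)$ solve (3), and put $\lambda_i=\lambda^*$ and $z_i=b_i-A_ix_i^*$. Every third component equals $(Ax^*-b)/N$, so this point lies in $Z$. $\square$

We measure accuracy by the residual
$$\mathrm{Res}(\varpi)=\mathrm{dist}\big(0,(\mathfrak A+\mathfrak B)\varpi\big).$$
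In particular, the disagreement of the multipliers is at most $\mathrm{Res}(\varpi)$, and the violation of $Ax\ge b$ is at most $\sqrt N\,\mathrm{Res}(\varpi)$.

Let $\Phi=\mathrm{diag}(\tau_1^{-1}I,\dots,\tau_N^{-1}I)$, and write $\langle u,v\rangle_\Phi=\langle\Phi u,v\rangle$ and $|u|^2=\langle u,u\rangle_\Phi$. The operator $\mathfrak T=\Phi^{-1}(\mathfrak A+\mathfrak B)$ is monotone for this inner product. The update phase reads
$$\varpi_{k+1}=P_{\bar\Omega}(\varpi_k-\Phi^{-1}g_k),\qquad g_k=\hat{\mathfrak A}(\tilde\varpi_k,\hat s_k).$$
Put $v_0=0$, and for $k\ge1$ define
$$v_k=\varpi_k-\varpi_{k-1},\quad a_k=v_k-v_{k-1},\quad e_k=\Phi^{-1}(\mathfrak A\varpi_k-g_{k-1}),\quad u_k=e_k-v_k.\tag{9}$$
Since $N_{\bar\Omega}$ is a product of cones, $\Phi^{-1}\mathfrak B=\mathfrak B$. The update is therefore equivalent to
$$u_k\in\mathfrak T\varpi_k,\qquad k\ge1.\tag{10}$$
In other words, $\varpi_k=(\mathrm{Id}+\mathfrak T)^{-1}(\varpi_{k-1}+e_k)$. The next result bounds $e_k$ by a moving average of the second differences $a_l$.

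**Lemma 4.2.** *Suppose Assumptions 2 and 3 and (5) hold. Let $\chi=2/(1-\rho)>2$, and define*
$$h_0=|\varpi_0|^2/\chi^4,\qquad h_k=(1-1/\chi)h_{k-1}+|a_k|^2/\chi.$$
*For any sequence $\varpi_k\in\bar\Omega$ supplied to the prediction and tracking phases,*
$$|e_k|^2\le h_k/16,\qquad k\ge1.\tag{11}$$

**Proof.** Let $\delta_l=s_l-2s_{l-1}+s_{l-2}$. Then $\|\delta_l\|\le\|a_l\|$ and $\|s_0\|\le\|\varpi_0\|$. The tracking recursions give
$$y_k=\sum_{l=1}^kW_{k-1}\cdots W_l\,\delta_l,\qquad p_k=W_{k-1}\cdots W_0s_0+\sum_{l=1}^k(k-l+1)W_{k-1}\cdots W_l\,\delta_l.$$
Also $s_k=s_0+\sum_{l=1}^k(k-l+1)\delta_l$. Hence
$$\hat s_{k-1}-Js_k=(M_{k-1,0}-J)s_0+\sum_{l=1}^{k-1}(k-l+1)(M_{k-1,l}-J)\delta_l-J\delta_k.$$
Projections are nonexpansive, so $\|\tilde\varpi_{k-1}-\varpi_k\|\le\|a_k\|$. By (1) and (7),
$$\|\Phi e_k\|\le2c\ell\Big(\rho^k\|\varpi_0\|+\sum_{l=1}^k(k-l+1)\rho^{k-l}\|a_l\|\Big).$$

Let $\varrho=1-1/\chi=\rho+1/\chi$. From $\varrho^{t}\ge\varrho^{t+1}-\rho^{t+1}\ge(t+1)\rho^t/\chi$ we get
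$$\|\Phi e_k\|\le2c\ell\chi^2\Big(\varrho^k\frac{\|\varpi_0\|}{\chi^2}+\sum_{l=1}^k\frac{\varrho^{k-l}}{\chi}\|a_l\|\Big).$$
The weights $\varrho^k$ and $\varrho^{k-l}/\chi$, $1\le l\le k$, sum to one. We apply Jensen's inequality together with $|e_k|^2\le\tau_{\max}\|\Phi e_k\|^2$ and $\|\cdot\|^2\le\tau_{\max}|\cdot|^2$. This gives $|e_k|^2\le(2c\ell\chi^2\tau_{\max})^2h_k$, and (5) yields (11). $\square$

## 5. Convergence analysis

From now on, Assumptions 1–3 and (5) are in force. The proximal point iteration converges when its errors are summable (Rockafellar, 1976). Our task is to deduce summability from (11), with no contraction available.

Fix $\varpi^*\in Z$ and set
$$r_k=|\varpi_k-\varpi^*|,\quad R=r_0+|\varpi_0|,\quad t_k=k+4\chi,\quad\kappa=\frac\chi2-\frac7{16},\quad V_k=|u_k|^2+\kappa h_k.$$
The first lemma uses only (9) and (11), so it also applies in Section 6.

**Lemma 5.1.** *(i) For $k\ge2$,*
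$$V_k+\tfrac38h_k+2\langle u_k-u_{k-1},v_k\rangle_\Phi\le V_{k-1}.$$
*(ii) If $r_1\le r_0+|e_1|$, then $|e_1|\le R$ and $V_1\le21R^2$.*

**Proof.** (i) We have $u_k+v_k=e_k$ and $u_k-u_{k-1}-e_k=-(a_k+e_{k-1})$. Therefore
$$\begin{aligned}
|u_{k-1}|^2-|u_k|^2-2\langle u_k-u_{k-1},v_k\rangle_\Phi&=|u_k-u_{k-1}|^2-2\langle u_k-u_{k-1},e_k\rangle_\Phi\\
&=|a_k+e_{k-1}|^2-|e_k|^2\\
&\ge\tfrac12|a_k|^2-|e_{k-1}|^2-|e_k|^2.
\end{aligned}$$
By (11) and $|a_k|^2=\chi h_k-(\chi-1)h_{k-1}$, the last line is at least $(\kappa+\frac38)h_k-\kappa h_{k-1}$.

(ii) Since $a_1=v_1$, we have $h_1\le(R^2+|v_1|^2)/\chi$ and $|e_1|\le(R+|v_1|)/4$. Also $|v_1|\le r_0+r_1\le2R+|e_1|$. Thus $|v_1|\le3R$, $|e_1|\le R$ and $V_1\le16R^2+5R^2$. $\square$

For Algorithm 3.2, inclusion (10) and monotonicity give
$$V_k+\tfrac38h_k\le V_{k-1},\qquad k\ge2.\tag{12}$$
They also give $\pi_k:=\langle u_k,\varpi_k-\varpi^*\rangle_\Phi\ge0$. Since $\varpi_k+u_k=\varpi_{k-1}+e_k$,
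$$r_k^2+2\pi_k+|u_k|^2\le(r_{k-1}+|e_k|)^2,\qquad k\ge1.\tag{13}$$

**Lemma 5.2.** *Let $E_k=r_k^2+t_kV_k$. For $k\ge2$,*
$$E_k\le E_{k-1}+2r_{k-1}|e_k|,\tag{14}$$
$$E_k+2\pi_k+\tfrac k8h_k\le\big(1+\tfrac1{2k}\big)E_{k-1}.\tag{15}$$
*Consequently, $E_k/\sqrt k$ is nonincreasing for $k\ge1$.*

**Proof.** By (12), $t_kV_k\le t_{k-1}V_{k-1}-\frac38t_{k-1}h_k+|u_k|^2+\kappa h_k$. Add (13), and use (11) and $\kappa+\frac1{16}\le t_{k-1}/8$. This gives
$$E_k+2\pi_k+\tfrac14t_{k-1}h_k\le E_{k-1}+2r_{k-1}|e_k|,$$
which implies (14). Inequality (15) follows because $t_{k-1}\ge k$ and $2r_{k-1}|e_k|\le r_{k-1}^2/(2k)+kh_k/8$. Finally, $(1+\frac1{2k})^2\le\frac k{k-1}$. $\square$

Lemma 5.2 still allows the iterates to drift to infinity, since each dyadic time interval could contribute a comparable total error. The next lemma excludes this. The idea is that an interval with substantial motion singles out a direction in which all much later iterates have almost no spread, and a space of dimension $d$ has room for only $d$ such directions.

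**Lemma 5.3.** *There is a constant $K$, depending only on $d$ and $\chi$, such that $\sup_kE_k\le KE_1$. Moreover, $\sum_k|e_k|<\infty$ and $kV_k\to0$.*

**Proof.** If $E_1=0$, then all $E_k$ and $e_k$ vanish. Assume $E_1>0$, and translate coordinates so that $\varpi^*=0$. For $j\ge0$, define
$$I_j=\{k:2^j<k\le2^{j+1}\},\qquad D_j^2=\max_{1\le k\le2^j}E_k,\qquad\beta_j^2=D_j^{-2}\sum_{k\in I_j}|u_k|^2.$$
By Lemma 5.2,
$$D_j\le D_{j'}\le2^{(j'-j)/4}D_j\qquad(j\le j').\tag{16}$$
Parts 1–4 prove that $\sum_j\beta_j<\infty$, and Part 5 concludes. We abbreviate $T=2^j$ and $D=D_j$.

*Part 1: Estimates on one interval.* For $1\le k\le4T$ we have $E_k\le2D^2$, and so $|\varpi_k|\le\sqrt2D$. For $T<k\le4T$ we also have $|u_k|^2\le2D^2/T$. In particular, $\beta_j\le\sqrt2$.

Summing (15) over $T<k\le4T$ gives $\sum(2\pi_k+kh_k/8)\le4D^2$. Using (11) and $|a_k|^2\le\chi h_k$, we obtain, with sums over the same range,
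$$\sum\pi_k\le2D^2,\quad\sum h_k\le\frac{32D^2}T,\quad\sum|e_k|^2\le\frac{2D^2}T,\quad\sum|a_k|^2\le\frac{32\chi D^2}T.\tag{17}$$

*Part 2: Correlation within an interval.* Fix $\epsilon\in(0,1]$ and put $\mu=\epsilon^3/(512\sqrt\chi)$. Suppose that $\beta_j\ge\epsilon$ and $\epsilon\sqrt T\ge16\sqrt\chi$. Let $\nu=\lfloor\epsilon\sqrt T/(16\sqrt\chi)\rfloor$, so that $\epsilon\sqrt T/(32\sqrt\chi)\le\nu\le T$. For $k\in I_j$, the vectors
$$\hat u_k=\frac{\sqrt T\,u_k}{\sqrt2D},\qquad\xi_k=\frac{\varpi_k-\varpi_{k+\nu}}{2\sqrt2D}$$
have norm at most one. By (9),
$$\varpi_k-\varpi_{k+\nu}=\nu u_k-\Big(\nu e_k+\sum_{i=1}^\nu(\nu-i+1)a_{k+i}\Big).$$
By (17) and Minkowski's inequality, the term in parentheses has $\ell_2$ norm over $k\in I_j$ at most $8\nu^2D\sqrt{\chi/T}$. The Cauchy–Schwarz inequality now gives
$$\sum_{k\in I_j}\langle u_k,\varpi_k-\varpi_{k+\nu}\rangle_\Phi\ge\nu\beta_jD^2\big(\beta_j-8\nu\sqrt{\chi/T}\big)\ge\tfrac12\nu\epsilon^2D^2.$$
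Therefore
$$\frac1T\sum_{k\in I_j}\langle\hat u_k,\xi_k\rangle_\Phi\ge2\mu.\tag{18}$$

*Part 3: Near orthogonality to later intervals.* Let $j'>j$, $T'=2^{j'}$, $D'=D_{j'}$ and $T'<l\le4T'$. For $k\in I_j$, monotonicity between the iterates $k$ and $l$ gives
$$\langle u_k,\varpi_l\rangle_\Phi\le\pi_k+\langle u_l,\varpi_l-\varpi_k\rangle_\Phi\le\pi_k+4D'^2/\sqrt{T'}.$$
Next, $\sum_{k\in I_j}u_k=\varpi_T-\varpi_{2T}+\sum_{k\in I_j}e_k$ has norm at most $3\sqrt2D$. So $\sum_{k\in I_j}\langle u_k,\varpi_l\rangle_\Phi\ge-6DD'$. The absolute value of a real number $t$ is $2\max\{t,0\}-t$. Together with (17), these bounds give
$$\sum_{k\in I_j}\big|\langle u_k,\varpi_l\rangle_\Phi\big|\le10DD'+8TD'^2/\sqrt{T'}.$$
Suppose $j'$ also satisfies the hypotheses of Part 2, and let $k'\in I_{j'}$. Apply the last bound to the two iterates that define $\xi_{k'}$, and use (16):
$$\frac1T\sum_{k\in I_j}\big|\langle\hat u_k,\xi_{k'}\rangle_\Phi\big|\le\frac5{\sqrt T}+\frac{4D'}{D}\sqrt{\frac T{T'}}\le5\cdot2^{-j/2}+4\cdot2^{-(j'-j)/4}.\tag{19}$$

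*Part 4: A rank argument.* Put $\zeta=\mu^{d+1}/(2(d+1)!)$, and let $L=L(\epsilon)$ be the least integer with $9d\,2^{-L/4}\le\mu\zeta$. Then $L\le K_1\log(2/\epsilon)$ for some $K_1=K_1(d,\chi)$. Since $2^{L/4}\ge1/\mu$, every $j\ge L$ satisfies $\epsilon2^{j/2}\ge16\sqrt\chi$. We claim that
$$\#\{j:\beta_j\ge\epsilon\}\le(d+1)L.\tag{20}$$

Otherwise, there are indices $j_0<\dots<j_d$ with $\beta_{j_i}\ge\epsilon$, $j_0\ge L$ and $j_{i+1}-j_i\ge L$. We choose $k_i\in I_{j_i}$ in the order $i=d,d-1,\dots,0$. Given $k_{i+1},\dots,k_d$, consider
$$\Psi(k)=\langle\hat u_k,\xi_k\rangle_\Phi-\zeta^{-1}\sum_{i'>i}\big|\langle\hat u_k,\xi_{k_{i'}}\rangle_\Phi\big|,\qquad k\in I_{j_i}.$$
By (18) and (19), the mean of $\Psi$ is at least $2\mu-9d\,2^{-L/4}/\zeta\ge\mu$. Choose $k_i$ with $\Psi(k_i)\ge\mu$.

The matrix $[\langle\hat u_{k_i},\xi_{k_{i'}}\rangle_\Phi]_{i,i'=0}^d$ has all entries in $[-1,1]$. Its diagonal entries are at least $\mu$, and its entries above the diagonal have modulus at most $\zeta$. Every permutation other than the identity uses an entry above the diagonal. So the determinant is at least $\mu^{d+1}-(d+1)!\,\zeta>0$. This is impossible, because the $d+1$ vectors $\xi_{k_i}\in\mathbf R^d$ are linearly dependent.

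This proves (20). Since $\beta_j\le\sqrt2\min\{\beta_j,1\}$,
$$\sum_j\beta_j\le\sqrt2\int_0^1\#\{j:\beta_j\ge\epsilon\}\,\mathrm d\epsilon\le K_2(d,\chi)<\infty.$$

*Part 5: Conclusion.* Let $\beta_j'=\beta_j+4\sqrt{\chi}\,2^{-j/2}$, which is summable. By (12) and (17),
$$TV_{2T}\le\sum_{k\in I_j}V_k\le(\beta_j^2+16\chi/T)D_j^2\le(\beta_j'D_j)^2.\tag{21}$$
Inequality (12) also gives $\sum_{k\in I_{j+1}}h_k\le\frac83V_{2T}$. By (11) and the Cauchy–Schwarz inequality,
$$\sum_{k\in I_{j+1}}|e_k|\le\sqrt{TV_{2T}/3}\le\beta_j'D_j.\tag{22}$$
Inserting this in (14), with $r_{k-1}\le\sqrt2D_j$, yields $D_{j+2}^2\le(1+3\beta'_j)D_{j+1}^2$. As $D_1^2\le\sqrt2E_1$,
$$\sup_kE_k\le\sqrt2\exp\Big(3\sum_j\beta_j'\Big)E_1.$$
Now (22) gives $\sum_k|e_k|<\infty$. For $k\in I_{j+1}$, (12) and (21) give $kV_k\le4(\beta_j'D_j)^2$, which tends to zero. $\square$

We can now prove the main result. Let $R_0=\|\varpi_0\|+\mathrm{dist}(\varpi_0,Z)$.

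**Theorem 5.4.** *Suppose Assumptions 1–3 hold and the fixed step-sizes satisfy (5). Then, from any initial point, Algorithm 3.2 converges to a point of $Z$. In particular,*
$$x_{i,k}\to x_i^*,\qquad\lambda_{i,k}\to\lambda^*,\qquad i=1,\dots,N,$$
*where $(x^*,\lambda^*)$ solves (3) and $x^*$ is a variational GNE of (2). Moreover, $\mathrm{Res}(\varpi_k)=o(1/\sqrt k)$, and for all $k\ge1$,*
$$\mathrm{Res}(\varpi_k)\le\frac{R_0}{\tau_{\min}}\min\Big\{\frac{K'}{\sqrt k},\ \frac{10\sqrt\chi}{k^{1/4}}\Big\},$$
*where $K'$ depends only on $d$ and $\chi$.*

**Proof.** By Lemma 5.3, $\{\varpi_k\}$ is bounded and $u_k\to0$. The graph of $\mathfrak T$ is closed, so every cluster point lies in $Z$. By (13), $r_k\le r_{k-1}+|e_k|$. Since the errors are summable, $r_k$ converges for every choice of $\varpi^*\in Z$. Choosing a cluster point as $\varpi^*$ shows that the whole sequence converges, and Lemma 4.1 describes the limit.

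For the rates, let $\varpi^*$ be the point of $Z$ nearest to $\varpi_0$ in the norm $|\cdot|$. Then $R\le R_0/\sqrt{\tau_{\min}}$, and Lemma 5.1(ii) gives $E_1\le(4+21t_1)R^2\le100\chi R^2$. By (10),
$$\mathrm{Res}(\varpi_k)^2\le\|\Phi u_k\|^2\le V_k/\tau_{\min}\le E_k/(k\tau_{\min}).$$
The claims follow from $kV_k\to0$ and $E_k\le\min\{K,\sqrt k\}E_1$. $\square$

The same step-sizes give a linear rate under an error bound, whose constant the players need not know.

**Theorem 5.5.** *In Theorem 5.4, let $\varpi_\infty$ be the limit. Suppose that, for some $K_0>0$,*
$$\mathrm{dist}(\varpi,Z)\le K_0\|u\|\quad\text{for all }u\in(\mathfrak A+\mathfrak B)\varpi\text{ with }(\varpi,u)\text{ near }(\varpi_\infty,0).\tag{23}$$
*Then $\varpi_k\to\varpi_\infty$ R-linearly. Condition (23) holds, for any $A$, if the $\Omega_i$ are polyhedra and $F$ is either piecewise affine or strongly monotone on $\Omega$.*

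**Proof.** Let $\Delta_k$ be the distance from $\varpi_k$ to $Z$ in the norm $|\cdot|$. By (23), there is $\gamma>0$ with $|u_k|^2\ge4\gamma\Delta_k^2$ for large $k$. Apply (13) with $\varpi^*$ the point of $Z$ nearest to $\varpi_{k-1}$. With Young's inequality and (11),
$$(1+2\gamma)\Delta_k^2+\tfrac12|u_k|^2\le(1+\gamma)\Delta_{k-1}^2+(1+1/\gamma)h_k/16.$$
Add $M$ times (12), where $\frac38M=(1+1/\gamma)/16+\kappa/2$:
$$(1+2\gamma)\Delta_k^2+(M+\tfrac12)V_k\le(1+\gamma)\Delta_{k-1}^2+MV_{k-1}.$$
So $V_k$ decays geometrically. Since $|v_k|\le|u_k|+|e_k|\le2\sqrt{V_k}$, the first claim follows.

Now let the $\Omega_i$ be polyhedra. If $F$ is piecewise affine, (23) is Lemma 2.2. If $F$ is $\eta$-strongly monotone, let $x^*$ be the unique solution of $VI(F,X)$. Define $\mathfrak A^\circ$ by replacing $F(x)$ in $\mathfrak A$ with $F^\circ(x)=F(x^*)+x-x^*$. The point $x^*$ is also the unique solution of $VI(F^\circ,X)$, and $F^\circ(x^*)=F(x^*)$. Hence $\mathrm{zer}(\mathfrak A^\circ+\mathfrak B)=Z$.

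Take $(\varpi,u)$ as in (23), and let $\Delta=\mathrm{dist}(\varpi,Z)$. By (8), $\eta\|x-x^*\|^2\le\|u\|\Delta$. Since $F$ is $2\theta$-Lipschitz, $(\mathfrak A^\circ+\mathfrak B)\varpi$ contains a vector of norm at most $\|u\|+(1+2\theta)\|x-x^*\|$. Lemma 2.2 gives
$$\Delta\le K\big(\|u\|+(1+2\theta)\sqrt{\|u\|\Delta/\eta}\big),$$
and (23) follows from Young's inequality. $\square$

## 6. Distributed algorithm with anchoring

In this section we accelerate the algorithm by pulling each iterate slightly towards the initial point. The step-sizes $\tau_i$ remain fixed and the messages are unchanged. Only the anchoring weight depends on $k$.

**Algorithm 6.1.** Run Algorithm 3.2 with the update phase replaced by
$$\varpi_{i,k+1}=P_{\bar\Omega_i}\Big[\frac{\varpi_{i,k}+\alpha_{k+1}\varpi_{i,0}-\tau_i\hat{\mathfrak A}_i(\tilde\varpi_k,\hat s_k)}{1+\alpha_{k+1}}\Big],\qquad\alpha_k=\frac2{t_k}=\frac2{k+4\chi}.$$

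### 6.1. Convergence analysis

**Theorem 6.2.** *Suppose Assumptions 1–3 and (5) hold. Then Algorithm 6.1 converges to the point $\varpi^*\in Z$ nearest to $\varpi_0$ in the norm $|\cdot|$, and*
$$\mathrm{Res}(\varpi_k)\le\frac{53\,\chi R_0}{\tau_{\min}(k+4\chi)},\qquad k\ge1.$$

**Proof.** With the notation (9), Lemmas 4.2 and 5.1 still hold, while (10) becomes
$$u_k-\alpha_k(\varpi_k-\varpi_0)\in\mathfrak T\varpi_k.\tag{24}$$
Write $\Lambda_k=|\varpi_k-\varpi_0|$ and $\vartheta_k=\langle\varpi_0-\varpi^*,\varpi_k-\varpi^*\rangle_\Phi$.

*Part 1: Distance to the solution.* Monotonicity between (24) and $0\in\mathfrak T\varpi^*$ gives
$$(1+\alpha_k)r_k^2\le r_{k-1}r_k+\alpha_k\vartheta_k+|e_k|r_k.\tag{25}$$
Since $\vartheta_k\le r_0r_k$, induction gives $r_k\le r_0+\sum_{l=1}^k|e_l|$. Hence Lemma 5.1(ii) applies, and
$$\Lambda_k\le3R+\sum_{l=2}^k|e_l|.\tag{26}$$

*Part 2: An energy estimate.* Let $k\ge2$. Monotonicity between consecutive instances of (24) gives
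$$\langle u_k-u_{k-1},v_k\rangle_\Phi\ge\alpha_{k-1}|v_k|^2-(\alpha_{k-1}-\alpha_k)\langle\varpi_k-\varpi_0,v_k\rangle_\Phi.$$
Here $\alpha_{k-1}-\alpha_k=2/(t_kt_{k-1})$ and $2\langle\varpi_k-\varpi_0,v_k\rangle_\Phi=\Lambda_k^2-\Lambda_{k-1}^2+|v_k|^2$. Put $H_k=t_{k+1}t_kV_k$. Multiplying Lemma 5.1(i) by $t_kt_{k-1}$, we obtain
$$H_k-2t_kV_k+\tfrac38t_kt_{k-1}h_k+(4t_k-2)|v_k|^2\le H_{k-1}+2(\Lambda_k^2-\Lambda_{k-1}^2).$$
Moreover,
$$V_k\le\tfrac32|v_k|^2+3|e_k|^2+\kappa h_k\le\tfrac32|v_k|^2+\tfrac\chi2h_k.$$
Since $\chi\le t_{k-1}/4$ and $t_k\ge2$, the left side of the preceding inequality is at least $H_k+\frac18t_kt_{k-1}h_k$. Summing gives
$$H_k+\frac18\sum_{l=2}^kt_lt_{l-1}h_l\le H_1+2\Lambda_k^2.\tag{27}$$

*Part 3: The rate.* We have $\sum_{l\ge2}1/(t_lt_{l-1})=1/t_1\le1/9$. By (11), (27) and the Cauchy–Schwarz inequality,
$$\sum_{l=2}^k|e_l|\le\sqrt{(H_1+2\Lambda_k^2)/18}\le\tfrac14\sqrt{H_1}+\tfrac13\Lambda_k.$$
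Since $t_2\le5\chi$, Lemma 5.1(ii) gives $\sqrt{H_1}\le23\chi R$. With (26), we get $\Lambda_k\le12\chi R$, and hence $\sum_l|e_l|<\infty$.

Now (27) gives $\sqrt{H_k}\le29\chi R$, so $|u_k|\le29\chi R/t_k$. The vector in (24) therefore has norm at most $(29+24)\chi R/t_k$. Converting norms as in Theorem 5.4 proves the residual bound.

*Part 4: The limit.* By Part 3, the sequence is bounded and its cluster points lie in $Z$. Since $\varpi^*$ is the projection of $\varpi_0$ onto the convex set $Z$, we have $\limsup_k\vartheta_k\le0$. By (25),
$$(1+2\alpha_k)r_k^2\le r_{k-1}^2+2\alpha_k\vartheta_k+2|e_k|r_k.$$
Fix $\gamma>0$ and put $\psi_k=\max\{r_k^2-\gamma,0\}$. For large $k$, $(1+2\alpha_k)\psi_k\le\psi_{k-1}+2|e_k|r_k$. The last term is summable, so $\psi_k$ converges and $\sum_k\alpha_k\psi_k<\infty$. As $\sum_k\alpha_k=\infty$, the limit is zero. Since $\gamma$ is arbitrary, $r_k\to0$. $\square$

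### 6.2. Optimality

**Corollary 6.3.** *Suppose Assumptions 1 and 2 hold, and the $W_k$ are doubly stochastic with $\|W_k-J\|\le\rho<1$. For $0<\epsilon\le\ell R_0$, the players can reach $\mathrm{Res}\le\epsilon$ with $O(\ell R_0/\epsilon)$ rounds of gradient evaluations and $O\big(\ell R_0/((1-\rho)\epsilon)\big)$ rounds of communication over $\mathcal G_k$. The implied constants are absolute.*

**Proof.** Use $\lceil1/(1-\rho)\rceil$ averaging rounds in each iteration of Algorithm 6.1. The resulting matrix products are within $1/2$ of $J$ in norm, so they satisfy (1) with the pair $(2,\frac12)$. Apply Theorem 6.2 with $\chi=4$ and $\tau_i=1/(256\ell)$. $\square$

Both orders are optimal among *zero-respecting* methods. In such a method the players store vectors in $\mathbf R^q$, all initially zero, with $x_i$ identified with $C_ix_i$. A player may make a coordinate nonzero only after seeing that coordinate nonzero, either in a message or in a value of its own $C_iG_i$ at stored vectors. On the games below, both of our algorithms are of this type when started at zero. The proof combines a classical chain construction (see Nemirovsky, 1992) with the rotating stars of Kovalev et al. (2021).

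**Proposition 6.4.** *Let $\theta\ge1$, $N=3N'$ and $q$ be even. There are an aggregative game satisfying Assumptions 1 and 2 with $\ell=\theta+1$, and admissible doubly stochastic weights with $\|W_k-J\|=\rho=1-1/N$, with the following property. To reach $\mathrm{Res}<\theta R_0/(3q)$ from $\varpi_0=0$, every zero-respecting method needs at least $q$ rounds of gradient evaluations and $(q-1)/(3(1-\rho))$ rounds of communication.*

**Proof.** Divide the players into three groups of size $N'$. In the first group, $C_i$ embeds $\mathbf R^{q/2}$ as the odd coordinates of $\mathbf R^q$. In the second it embeds $\mathbf R^{q/2}$ as the even coordinates, and in the third $C_i=0$. Take $\Omega=\mathbf R^n$, $A_i=0$ and $b_i=0$.

Let $\mathbf e$ be the first unit vector. Let $S$ be the skew-symmetric matrix with $[S\sigma]_j=[\sigma]_{j+1}-[\sigma]_{j-1}$, where $[\sigma]_0=[\sigma]_{q+1}=0$. Set
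$$f_i(x)=\tfrac\theta2\langle S\sigma(x)-\mathbf e,\,C_ix_i\rangle,\qquad G_i(x,\sigma_i)=\tfrac\theta2C_i^T(S\sigma_i-\mathbf e).$$
Then (4) holds because $C_i^TSC_i=0$. Assumption 2 holds because $S$ is skew-symmetric and $\|S\|\le2$.

Taking $x_i=3\cdot\mathbf 1$ in the second group and all other variables zero gives a point of $Z$. So $R_0\le3\sqrt{N'q/2}$. The odd coordinates of $S\sigma-\mathbf e$ sum to $[\sigma]_q-1$. Hence, as long as $[\sigma(x)]_q=0$,
$$\mathrm{Res}\ge\|F(x)\|=\tfrac\theta2\sqrt{N'}\,\|S\sigma(x)-\mathbf e\|\ge\tfrac\theta2\sqrt{2N'/q}\ge\theta R_0/(3q).$$

Let $\mathcal G_k$ be an undirected star whose centre cycles through the third group. Let $W_k=I-L_k/N$, where $L_k$ is its Laplacian. The eigenvalues of $L_k$ are $0$, $1$ and $N$, so $\|W_k-J\|=1-1/N$.

Since $S$ is tridiagonal, the coordinates first become nonzero in the order $1,\dots,q$, at most one per round of gradient evaluations. Coordinate $j$ can be produced only in the group of its parity, and it must reach the other group before coordinate $j+1$ can appear. During the $N'$ communication rounds after its first appearance, the centres are distinct. By induction, each of these centres starts its round without coordinate $j$, so it is the only new player that can learn it in that round. Thus the other group does not learn it within $N'$ rounds. Reaching coordinate $q$ therefore takes at least $(q-1)N'$ rounds. $\square$

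## 7. Network Cournot game

Consider the example of Yi and Pavel (2017, Section 7). Company $i$ supplies $x_i\in\Omega_i$ to $n_i$ distinct markets out of $m$, selected by a zero-one matrix $A_i$. Market capacities impose $Ax\le r$, which has the form (2) after a change of sign. The prices are $\bar P-DAx$, with $D$ diagonal and nonnegative. For convex production costs $c_i$ with Lipschitz gradients,
$$\nabla_{x_i}f_i(x)=\nabla c_i(x_i)+A_i^TDA_ix_i-A_i^T\bar P+NA_i^TD\,\sigma(x),\qquad\sigma(x)=Ax/N.$$
This is (4) with $C_i=A_i$ and $\mathcal N_i^f=\emptyset$. The map $F$ is monotone because $A^TDA$ and all $A_i^TDA_i$ are positive semidefinite. Linear costs and fixed-price markets are allowed, although together they can destroy strong monotonicity.

Suppose the $\Omega_i$ are bounded boxes and $X\ne\emptyset$, so that (3) is solvable. By Theorem 5.4, the companies reach a variational GNE over any admissible network, using messages of $6m+1$ numbers and without observing their competitors' decisions. By Theorem 5.5, convergence is linear if the costs are linear or quadratic.

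## 8. Conclusions

We have shown that fixed step-size computation of a variational GNE needs neither strong monotonicity, nor a fixed undirected graph, nor observation of the other players' decisions. Second-order tracking bounds the network errors by second differences of the iterates, and monotonicity alone controls these. Anchoring then gives the optimal rate.

Some questions remain. The constant $K'$ in Theorem 5.4 depends on the dimension, unlike the constant in Theorem 6.2, and we do not know whether this can be avoided for Algorithm 3.2. Condition (5) requires common bounds on $\ell$, $c$ and $\rho$, and the worst-case values in Lemma 2.3 are very conservative. Finally, we have established the optimal dependence on the network only for doubly stochastic weights, with a fixed number of averaging rounds per iteration.

## References

- Belgioioso, G., Nedić, A., Grammatico, S., 2021. Distributed generalized Nash equilibrium seeking in aggregative games on time-varying networks. *IEEE Trans. Automat. Control* 66, 2061–2075.
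- Bianchi, M., Belgioioso, G., Grammatico, S., 2022. Fast generalized Nash equilibrium seeking under partial-decision information. *Automatica* 136.
- Bianchi, M., Benenati, E., Grammatico, S., 2023. Linear convergence in time-varying generalized Nash equilibrium problems. arXiv:2304.09593.
- Bianchi, M., Grammatico, S., 2022. Nash equilibrium seeking under partial decision information: Monotonicity, smoothness and proximal-point algorithms. arXiv:2206.11568.
- Cai, Y., Zheng, W., 2023. Accelerated single-call methods for constrained min-max optimization. *ICLR*.
- Facchinei, F., Fischer, A., Piccialli, V., 2007. On generalized Nash games and variational inequalities. *Oper. Res. Lett.* 35, 159–164.
- Franci, B., Staudigl, M., Grammatico, S., 2020. Distributed forward-backward (half) forward algorithms for generalized Nash equilibrium seeking. *European Control Conference*.
- Gadjov, D., Pavel, L., 2021. On the exact convergence to Nash equilibrium in hypomonotone regimes under full and partial-information. arXiv:2104.11096.
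- Halpern, B., 1967. Fixed points of nonexpanding maps. *Bull. Amer. Math. Soc.* 73, 957–961.
- Kempe, D., Dobra, A., Gehrke, J., 2003. Gossip-based computation of aggregate information. *FOCS*.
- Kovalev, D., Gasanov, E., Gasnikov, A., Richtárik, P., 2021. Lower bounds and optimal algorithms for smooth and strongly convex decentralized optimization over time-varying networks. *NeurIPS*.
- Lei, J., Shanbhag, U.V., Chen, J., 2020. Distributed computation of Nash equilibria for monotone aggregative games via iterative regularization. *IEEE CDC*.
- Li, W., Pavel, L., Antsaklis, P.J., Lin, H., 2026. On the convergence of discrete-time primal-dual algorithm for distributed GNE seeking. arXiv:2611.34757.
- Malitsky, Y., 2015. Projected reflected gradient methods for monotone variational inequalities. *SIAM J. Optim.* 25, 502–520.
- Nedić, A., Olshevsky, A., 2015. Distributed optimization over time-varying directed graphs. *IEEE Trans. Automat. Control* 60, 601–615.
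- Nemirovsky, A.S., 1992. Information-based complexity of linear operator equations. *J. Complexity* 8, 153–175.
- Nguyen-Trung, N., Necoara, I., Tran-Dinh, Q., 2026. Distributed fast fixed-point algorithms for composite monotone inclusions over networks. arXiv:2609.14953.
- Pavel, L., 2020. Distributed GNE seeking under partial-decision information over networks via a doubly-augmented operator splitting approach. *IEEE Trans. Automat. Control* 65, 1584–1597.
- Robinson, S.M., 1981. Some continuity properties of polyhedral multifunctions. *Math. Programming Study* 14, 206–214.
- Rockafellar, R.T., 1970. On the maximality of sums of nonlinear monotone operators. *Trans. Amer. Math. Soc.* 149, 75–88.
- Rockafellar, R.T., 1976. Monotone operators and the proximal point algorithm. *SIAM J. Control Optim.* 14, 877–898.
- Tatarenko, T., Latafat, P., Bemporad, A., 2026. A hierarchical variational inequality approach to generalized Nash equilibrium seeking with nonlinear shared constraints. arXiv:2611.10172.
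- Tatarenko, T., Nedić, A., 2025. Fast distributed Nash equilibrium seeking in monotone games. arXiv:2507.11703.
- Yi, P., Pavel, L., 2017. A distributed primal-dual algorithm for computation of generalized Nash equilibria with shared affine coupling constraints via operator splitting methods. arXiv:1703.05388.
- Yi, P., Pavel, L., 2019. Distributed generalized Nash equilibria computation of monotone games via double-layer preconditioned proximal-point algorithms. *IEEE Trans. Control Netw. Syst.* 6, 299–311.
- Yoon, T., Ryu, E.K., 2021. Accelerated algorithms for smooth convex-concave minimax problems with $O(1/k^2)$ rate on squared gradient norm. *ICML*.
- Zhu, M., Martínez, S., 2010. Discrete-time dynamic average consensus. *Automatica* 46, 322–329.
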